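# The classification of non-hyperbolic Dehn fillings on the outer torus of a 1-bridge braid exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=K(w,b,t)$ be a 1-bridge braid in a solid torus $V$, with exterior $M_K$. For every slope $\gamma$ on $\partial V$ we determine whether $M_K(\gamma)$ is reducible, a solid torus, Seifert fibered, toroidal or hyperbolic. Unless $K$ is a cable, only seven slopes can give a non-hyperbolic manifold, and each of them is decided by an arithmetic condition on the parameters. This extends Wu's classification of the fillings which produce solid tori. We also determine which simple knots in lens spaces, and which 1-bridge braids in $S^3$, are hyperbolic.

## 1. Introduction

A knot $K$ in a solid torus $V$ has a *1-bridge presentation* $\alpha\cup\beta$ if it is isotopic to the union of an arc $\alpha$ on $T=\partial V$ and a boundary parallel arc $\beta$ in $V$. The main examples are the *1-bridge braids* $K(w,b,t)$. These are the knots which are closures of the braids
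$$\sigma_b\cdots\sigma_1(\sigma_{w-1}\cdots\sigma_1)^t,\qquad 1\le b\le w-2 .$$
They arose in the work of Gabai [Ga1, Ga2] and Berge [Be] on surgery in solid tori. Menasco and Zhang [MZ] asked which Dehn fillings on the outer torus $T$ of the exterior $M_K$ produce solid tori, and Wu [Wu, Theorem 3.6] answered their question. Greene, Lewallen and Vafaee [GLV] later attached to $K$ an interval of slopes whose fillings are exteriors of simple knots, and used it to study the solid torus fillings again. The purpose of this paper is to classify all the non-hyperbolic fillings on $T$.

Section 2 applies to any knot with a 1-bridge presentation. We represent the knot by a point and a tree in a flat surface, and read the type of $M_K(\gamma)$ from the straight paths joining this tree to a second one. See Theorem 2.2. The topological part of this criterion is close to results of Morimoto [Mo], Morimoto and Sakuma [MS], Hayashi [Ha] and Saito [Sa1] on non-hyperbolic $(1,1)$-knots. We prove it in the form needed here, which includes knots in $S^1\times S^2$. The trees come from the Birman exact sequence, as in [KLS], and the description of braids by straight segments is that of [GLV].

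As a first application, Theorem 2.5 gives the geometric type of every simple knot in terms of continued fractions. For simple knots with an $S^3$ surgery, a criterion was given by Saito [Sa2].

The classification is in Section 3. Let $e_1,e_2$ be the two ends of the slope interval of $K$, suitably ordered. If $K$ is not a cable, then $M_K(\gamma)$ is hyperbolic unless $\gamma$ is one of
$$e_1,\quad e_2,\quad e_2\pm e_1,\quad 2e_1\pm e_2,\quad e_1+2e_2 .$$
Theorem 3.2 says exactly when each of these fillings is non-hyperbolic, and what its type is. Cables are treated in Proposition 3.1. Lee [Le] showed that a hyperbolic manifold with more than one boundary component has at most six exceptional slopes on a given torus. We show that, up to mirror image and twisting, only $K(5,2,1)$ and $K(7,2,4)$ attain this number. Examples are listed in Section 4.

For hyperbolic 1-bridge knots which are not 1-bridge braids, Theorem 2.8 shows that all exceptional slopes lie within distance one of a single slope. For these knots we have the criterion of Section 2, but not a numerical list.

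We write $p/q$ or $(p,q)$ for the slope running $p$ times along the longitude and $q$ times along the meridian $\mu$ of $V$. The distance between slopes is denoted by $\Delta$. The *height* of the vector $(p,q)$ is $h(p,q)=p$. A manifold is *toroidal* if it contains an essential torus. We write $\mathrm{SF}(a,a')$ for a Seifert fibered space over the disk with two fibers of orders $a,a'\geq1$. It is a solid torus exactly when $a$ or $a'$ is $1$. A plane polygon is *empty* if it has no lattice point in its interior.

## 2. A criterion

Fix a 1-bridge presentation $\alpha\cup\beta$ of $K$, with endpoints $z,z'$. An *arc* will mean a simple arc on $T$ from $z$ to $z'$. A *curve* will mean a simple closed curve in $T-\{z,z'\}$ which is essential on $T$. Both are taken up to isotopy fixing $z$ and $z'$. A *shadow* of $\beta$ is an arc to which $\beta$ is parallel.

We use the following standard facts; see [Sa1]. Exactly one curve $\hat\mu$ bounds a disk in $V-\beta$. The shadows of $\beta$ are the arcs disjoint from $\hat\mu$. Every other essential circle in $T-\{z,z'\}$ which bounds a disk in $V-\beta$ is the boundary of a regular neighborhood of a shadow.

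Identify $(T,z)$ with $(\mathbb R^2/\mathbb Z^2,0)$, and let $\mathcal X$ be the metric completion of the universal cover of $T-z$. The added points are called *vertices*. The link of a vertex is a line, so $\mathcal X$ is CAT(0). The developing map $\mathcal X\to\mathbb R^2$ sends vertices to lattice points, and every empty polygon lifts to $\mathcal X$.

An *edge* is a segment joining two vertices and containing no other vertex. An *$l$-tree* is a component of the union of the edges of slope $l$, and an *$l$-path* is a geodesic in an $l$-tree. Trees are convex, so two trees of different slopes meet in at most one point. The $l$-trees cut $\mathcal X$ into *$l$-strips*, each of which develops onto the region between two consecutive lattice lines. An edge of slope $l'$ crosses $\Delta(l,l')$ of these strips. Two $l$-trees are *adjacent* if they border the same strip.

**Lemma 2.1.** *Arcs correspond bijectively to vertices, and curves of slope $l$ to $l$-trees, in such a way that:*

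1. *an arc misses a curve if and only if the vertex lies on the tree;*
2. *two distinct arcs have disjoint interiors, with union of slope $l$, if and only if their vertices are joined by an edge of slope $l$;*
3. *two distinct curves are disjoint if and only if their trees are adjacent.*

*Proof.* A nonsingular point $x\in\mathcal X$ is a homotopy class of paths in $T-z$ from $z'$ to a point $\bar x$. Dragging $z'$ along such a path gives a homeomorphism $\varphi_x:(T,z,z')\to(T,z,\bar x)$, well defined up to isotopy.

For a vertex, take $x$ close to it and pull back the short segment from $z$ to $\bar x$. The inverse correspondence is obtained by sliding $z'$ along a given arc towards $z$ and lifting this path.

Let $c$ be the closed geodesic of slope $l$ farthest from $z$. Its lifts cut $\mathcal X$ into regions, each containing one $l$-tree. To that tree assign $\varphi_x^{-1}(c)$, for any $x$ in the region. Every curve arises in this way, since it can be straightened by an isotopy fixing $z$. If $x$ and $y$ give the same curve, we may assume that $\varphi_y\varphi_x^{-1}$ preserves $c$. Its lift carrying $x$ to $y$ commutes with the deck group, so it preserves each lift of $c$ and each region. Thus $x$ and $y$ determine the same tree.

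The "if" parts are now seen by placing $x$ near the vertex, on the edge, or in the strip. For the converse in (1), note that a curve missing a given arc is determined by its slope, and that the trees through a vertex realize all slopes. For the converses in (2) and (3), straighten the union of the two arcs, or the two curves, by an isotopy fixing $z$. ∎

Let $v$ be the vertex of $\alpha$, and let $\Gamma$ be the $\mu$-tree of $\hat\mu$. For a slope $\gamma$, let $\Gamma_\gamma$ be the $\gamma$-tree through $v$.

**Theorem 2.2.**

1. *If $\Gamma_\gamma$ and $\Gamma$ share a vertex, then $M_K(\gamma)=(D^2\times S^1)\,\#\,V(\gamma)$.*
2. *If they share no vertex but are joined by an edge of slope $l$, then $M_K(\gamma)=\mathrm{SF}(\Delta(l,\mu),\Delta(l,\gamma))$.*
3. *In all other cases $M_K(\gamma)$ is irreducible and $\partial$-irreducible. It is toroidal if one of the following holds, and hyperbolic otherwise.*
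   - *(a) An $l$-path joins a vertex of $\Gamma_\gamma$ to a vertex of $\Gamma$, where $\Delta(l,\mu)\geq2$ and $\Delta(l,\gamma)\ge2$.*
   - *(b) $\Delta(\gamma,\mu)\ge2$, and a tree adjacent to $\Gamma_\gamma$ shares a vertex with $\Gamma$.*
   - *(c) $\Delta(\gamma,\mu)\ge2$, and a tree adjacent to $\Gamma$ shares a vertex with $\Gamma_\gamma$.*
   - *(d) $\gamma=\mu$, and some tree is adjacent to both $\Gamma$ and $\Gamma_\gamma$.*

*Proof.* Write $V(\gamma)=V\cup V'$, and push $\alpha$ into $V'$ to get a trivial arc $\alpha'$. The shadows of $\beta$ are the vertices of $\Gamma$, and those of $\alpha'$ are the vertices of $\Gamma_\gamma$. In (1) the knot bounds a disk. In (2) it is isotopic to a simple closed curve of slope $l\neq\mu,\gamma$ on $T$. This proves (1) and (2), and from now on we assume that neither applies.

Put $E=M_K(\gamma)$. The twice punctured torus $S=T\cap E$ splits $E$ into handlebodies $W\subset V$ and $W'\subset V'$. Call a curve $c$ *good for $W$* if either

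- (i) $\Delta(c,\mu)\ge2$ and $c$ misses a shadow of $\beta$, or
- (ii) $c$ is disjoint from $\hat\mu$ but not isotopic to it.

Define good curves for $W'$ in the same way. By Lemma 2.1, one of (a)–(d) holds if and only if some curve is good for both.

*Step 1. Essential surfaces in $E$.* A *$W$-trace* is a shadow of $\beta$, or an essential circle in $S$ bounding a disk in $W$. A $W$-trace and a $W'$-trace cannot be disjoint in $S$. Indeed, if both are curves then $\Gamma$ and $\Gamma_\gamma$ are equal or adjacent. In the other cases the facts recalled above give a common shadow, or two shadows with disjoint interiors.

Let $F$ be an essential sphere, disk or torus in $E$, or an essential annulus with non-meridional boundary. We use the standard sweep-out argument. Sweep out $E$ by copies $S_\tau$ of $S$, running from a spine of $W$ to a spine of $W'$, where each spine contains a meridian of $K$. Put $F$ in general position, with $\partial F$ transverse to the levels or, if it is meridional, in one level.

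A handlebody contains no essential sphere or torus, and a meridian of $K$ is nontrivial in $\pi_1W$ and $\pi_1W'$. Hence $F$ meets both spines. So $F\cap S_\tau$ contains a $W$-trace at the beginning and a $W'$-trace at the end. The intersections just before and just after a critical level can be made disjoint in $S$. Therefore there is a regular level, which we call $S$, such that $F\cap S$ contains no trace.

No circle of $F\cap S$ is inessential in $F$ and essential in $S$, since an innermost such circle would be a trace. An arc of $F\cap S$ which is inessential in $F$ has both ends on one component of $\partial F$. By orientability it joins the two components of $\partial S$, and an outermost such arc would be a shadow. So there is no such arc either.

If $F$ were a sphere or a disk, cut and paste would now produce, inside $W$ or $W'$, an essential sphere or a disk bounded by a meridian of $K$. Thus $E$ is irreducible and $\partial$-irreducible. In the remaining cases we can isotope $F$ so that every component of $F\cap S$ is essential in both surfaces.

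*Step 2. $E$ is not of the form $\mathrm{SF}(a,a')$.* Suppose it is. Then $a,a'\ge2$ by Step 1. Let $F$ be the vertical annulus which splits $E$ into solid tori $U_1,U_2$. Since $\pi_1V(\gamma)$ is cyclic, a fiber meets a meridian of $K$ once. By Step 1 we may assume that $F\cap S$ consists of two spanning arcs of $F$.

The components of $\partial F$ are oppositely oriented on $\partial E$, so these arcs extend to loops on $T$, one at $z$ and one at $z'$. The arcs are disjoint and essential in $S$, so the loops are essential on $T$. They cut $T$ into annuli $T_1,T_2$ with $T_i\cap S\subset U_i$. The rectangles $F\cap W$ and $F\cap W'$ extend to annuli $G\subset V$ and $G'\subset V'$ containing $\beta$ and $\alpha'$ as spanning arcs.

A boundary circle of $T_i\cap S$ meets a fiber on $\partial U_i$ once, so it is nontrivial in $\pi_1U_i$. It follows that $T_i\cap S$ is boundary parallel in $U_i$, so each $T_i$ is parallel to $G$ or to $G'$. It also follows that $G$ and $G'$ are incompressible, so each of them is parallel to some $T_i$. After relabeling, $G$ is parallel to $T_1$ and $G'$ to $T_2$. Then $\beta$ and $\alpha'$ have shadows with disjoint interiors, a contradiction.

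By Thurston's hyperbolization theorem, $E$ is therefore toroidal or hyperbolic.

*Step 3. If $E$ is toroidal, some curve is good for both sides.* Take an essential torus $F$ as in Step 1, with $|F\cap S|$ minimal. Each component $J$ of $F\cap W$ is an incompressible annulus which is not parallel into $S$. An outermost arc on a meridian disk or a bridge disk gives a boundary compression of $J$ along $S$. The result is a disk whose boundary is essential in $S$ and disjoint from $\partial J$.

Suppose this boundary is $\hat\mu$. Since no component of $\partial J$ bounds a disk in $W$, each is a meridian of $K$ or a curve of type (ii), and they are not both meridians.

Suppose instead that it bounds a neighborhood of a shadow. Then either $J$ is a tube around $\beta$, or $\partial J$ consists of two parallel curves missing the shadow and $J$ cuts off from $V$ a solid torus containing $\beta$. In the latter case the curves are of type (i), because $J$ is incompressible and not parallel into $S$.

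The same holds in $W'$. Since $F$ is not boundary parallel, it is not made up of tubes. So some component of $F\cap S$ is a curve, and this curve is good for both sides.

*Step 4. If a curve $c$ is good for both sides, $E$ is not hyperbolic.* In type (i), $c$ lies on the boundary of a solid torus in $W$, cut off by an annulus $J$ as above, and winds at least twice around it. In type (ii), an annulus in $W$ joins $c$ to a meridian of $K$.

If both types are (i), the two solid tori form a space $\mathrm{SF}(a,a')$ with $a,a'\geq2$. The rest of $E$ is the exterior of the 2-bridge link determined by the two shadows in the annulus $T-c$. The shadows are distinct, so this link is not split. The torus between the two pieces is thus incompressible, and by Step 2 it is essential.

If the types differ, we obtain a meridional annulus which cuts off a solid torus and winds at least twice around it. It is essential because $E$ is not a solid torus. If both types are (ii), we obtain a nonseparating meridional annulus, which is again essential. ∎

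The rest of the paper is plane geometry, based on the next lemma.

**Lemma 2.3.** *A simple geodesic triangle in $\mathcal X$, two of whose sides have constant slope, bounds a disk which develops homeomorphically onto an empty polygon. Each side of constant slope is straight, and the third side is a convex path bulging into the disk.*

*Proof.* The complement of the vertices is a plane, so the triangle bounds a flat disk with no vertex in its interior. Away from the three corners, the boundary angles are at least $\pi$. By the Gauss–Bonnet formula, their total excess over $\pi$ is less than $\pi$. Along a side of constant slope each angle is a multiple of $\pi$, so it equals $\pi$. The statement follows. ∎

**Definition 2.4.** Let $p\ge2$ and $p'$ be coprime. Put $r_0=p$, and let $r_1\in(0,p)$ be congruent to $p'$ or to $-p'$ mod $p$. Define
$$c_i=\lceil r_{i-1}/r_i\rceil,\qquad r_{i+1}=c_ir_i-r_{i-1},$$
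until $0$ is reached. Let $R(p,p')$ be the set of integers congruent mod $p$ to some $\pm r_i$, where $0<r_i<p$ and both choices of $r_1$ are allowed. Let $R^+(p,p')$ be defined in the same way using the numbers $\pm g r_i$ with $1\le g<c_i$.

Suppose $\Gamma_\gamma$ crosses $\Gamma$ at a nonsingular point $Q$. Then the two meridian curves can be straightened simultaneously, so $K$ is a *simple knot* in the lens space $V(\gamma)$. Every homologically nontrivial simple knot arises in this way. Put $p=\Delta(\gamma,\mu)$, and $p'=\Delta(\gamma',\mu)$ for any $\gamma'$ with $\Delta(\gamma,\gamma')=1$. Let $k$ be the difference in height between $Q$ and a vertex of $\Gamma_\gamma$.

Two edges cross at $Q$. A *corner triangle* is one of the four plane triangles spanned by $Q$ and one end of each of these edges.

**Theorem 2.5.** *In this situation the following are equivalent:*

- *$M_K(\gamma)$ is not hyperbolic;*
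- *some corner triangle is empty;*
- *$k\in R^+(p,p')$.*

*The filling is of the form $\mathrm{SF}(a,a')$ if and only if some empty corner triangle has a primitive vector as the side opposite $Q$, which happens if and only if $k\in R(p,p')$. It is a solid torus if and only if $k\equiv\pm1$ or $\pm p'$ mod $p$.*

*Proof.* Cases (1) and (3d) of Theorem 2.2 cannot occur. In (3b), the path in $\Gamma$ from $Q$ to the common vertex crosses a single $\gamma$-strip. That vertex is then joined to $\Gamma_\gamma$ by an edge, and we are in case (2). The same applies to (3c).

In (2) and (3a), Lemma 2.3 gives an empty triangle with a corner at $Q$, and it contains a corner triangle. If the containment is proper, the side opposite $Q$ in the smaller triangle is primitive.

Conversely, let a corner triangle be empty, with third side of slope $l$. If this side is primitive, then (2) holds. If $\Delta(l,\mu)=1$, the triangle and the edge of $\Gamma$ through $Q$ lie in one $l$-strip. The other end of that edge is then joined across the strip to $\Gamma_\gamma$, so (2) holds again. The case $\Delta(l,\gamma)=1$ is symmetric. Otherwise (3a) holds. This proves the statements about corner triangles.

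Take as coordinates the height and the lattice distance from the $\gamma$-line. The lattice becomes $\{(h,y):h\equiv\pm p'y \bmod p\}$. A corner triangle has corners $0$, $(k',0)$ and $u=(k',y)$, where $k'\equiv\pm k$ and $0<k',y<p$. The four choices of signs give the four triangles. Reflection in the point $u/2$ preserves the lattice. Hence
$$\text{the triangle is empty}\iff\text{all lattice points inside }[0,k']\times[0,y]\text{ lie on its diagonal.}\tag{2.1}$$
The only lattice points on the boundary of the rectangle are $0$ and $u$. So emptiness means that $u$ is not a sum of two non-parallel lattice vectors in the closed first quadrant.

We recall the classical description of this quadrant [Fu, §2.6]. Its indecomposable lattice vectors are $l_i=(r_i,y_i)$, where $y_0=0$, $y_1=1$ and $l_{i-1}+l_{i+1}=c_il_i$. Consecutive ones form a basis and span a segment on the boundary of the convex hull of the nonzero lattice points of the quadrant.

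Thus emptiness implies that $u=gl_i$ for some $i$, and that $g<c_i$. Conversely, suppose $gl_i=u'+u''$ with $u',u''$ non-parallel. Write
$$u'=al_{i-1}+a'l_i,\qquad u''=al_{i+1}+a''l_i,\qquad a\ge1 .$$
Convexity gives $a+a'\geq1$ and $a+a''\ge1$, so $g=ac_i+a'+a''\ge a(c_i-2)+2\ge c_i$.

For $g<c_i$ both coordinates of $gl_i$ are less than $p$. So the empty corner triangles correspond exactly to the congruences $\pm k\equiv gr_i$ with $g<c_i$. If $g=1$, the filling is $\mathrm{SF}(r_i,y_i)$. This is a solid torus when $r_i=1$ or $i=1$. ∎

**Definition 2.6.** The presentation of $K$ is *degenerate* if $v$ lies on $\Gamma$ or on a tree adjacent to $\Gamma$, or if $v$ is joined to a vertex of $\Gamma$ by an edge or by an $l$-path with $\Delta(l,\mu)\ge2$.

By Theorem 2.2, a degenerate presentation gives infinitely many non-hyperbolic fillings, so $M_K$ is not hyperbolic.

**Lemma 2.7.** *Let $u\ne v$ be a vertex of $\Gamma_\gamma$, and let $[u,P]$ be an $l$-path with $l\ne\gamma$. Suppose the geodesic $[v,P]$ begins with an edge $[v,v_1]$ of slope $\delta\neq\gamma$. Let $P'$ be its first point on $[u,P]$. Then $v,u,P'$ span a disk $D$ as in Lemma 2.3.*

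1. *If $P'=v_1$, then $\Delta(l,\gamma)=1$. Otherwise $\Delta(\gamma,\delta)=1$.*
2. *If the presentation is not degenerate and $[u,P]$ is as in Theorem 2.2(2) or (3a), then $\Delta(l,\gamma)\ge2$. Hence $P'\ne v_1$ and $\Delta(\gamma,\delta)=1$.*

*Proof.* Geodesics meet in connected sets, so the triangle is simple.

(1) If $P'=v_1$, then $D$ is an empty lattice triangle with one primitive side. Let its other two sides have lattice lengths $j$ and $j'$. Pick's formula gives $jj'\Delta(l,\gamma)=j+j'-1$, so $\Delta(l,\gamma)=1$.

Otherwise, consider the triangle spanned by $[v,v_1]$ and the first edge of $[v,u]$. It lies in $D$, and its open third side lies in the interior of $D$. It therefore has area $1/2$, which means that $\Delta(\gamma,\delta)=1$.

(2) If $\Delta(l,\gamma)=1$, we are in case (2) of the theorem. Then $P'=P$ and $D$ lies in a $\gamma$-strip, so $[v,P]$ is an edge. This makes the presentation degenerate. ∎

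**Theorem 2.8.** *Suppose that $M_K$ is hyperbolic and that $K$ is not a 1-bridge braid. Then all geodesics from $v$ to $\Gamma$ begin with the same edge. Let $\delta$ be its slope. Then $M_K(\gamma)$ is hyperbolic if $\Delta(\gamma,\delta)\ge2$, and it is neither reducible nor a solid torus if $\gamma\neq\delta$.*

*Proof.* The presentation is not degenerate. No segment from $v$ reaches $\Gamma$ without first meeting a vertex. Otherwise a perturbation of it would project to a straight arc $\alpha$, making $K$ a 1-bridge braid. So every geodesic from $v$ to $\Gamma$ begins with an edge disjoint from $\Gamma$. Its initial direction is a continuous function on $\Gamma$ with countably many values, hence is constant.

Let $\gamma\ne\delta$ give a non-hyperbolic filling. Then $\Gamma_\gamma$ misses $\Gamma$, so case (1) of Theorem 2.2 does not occur. We show that $\Delta(\gamma,\delta)=1$ in the other cases.

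In (2) and (3a) this is Lemma 2.7(2). In (3b), some geodesic from $v$ to $\Gamma$ crosses just one $\gamma$-strip, so its first edge crosses at most one. In (3d), such a geodesic crosses two $\mu$-strips, and its first edge cannot cross both.

In (3c), the adjacent tree $\Gamma'$ separates $v$ from $\Gamma$. The first edge does not pass through $\Gamma'$, since it would then reach $\Gamma$. Apply Lemma 2.7(1) with $l=\mu$, taking for $P$ the first point on $\Gamma'$ of a geodesic from $v$ to $\Gamma$.

Finally, a solid torus would come from case (2) with $\Delta(l,\mu)=1$, by Lemma 2.7(2). A vertex of $\Gamma_\gamma$ would then border a $\mu$-strip next to $\Gamma$. We have $\gamma\ne\mu$ by nondegeneracy, so the $\gamma$-edge entering this strip would meet $\Gamma$, a contradiction. ∎

The slope $\delta$ itself can give a solid torus, as it does for the Whitehead knot in $V$. Thus the last assertion of [Wu, Corollary 2.6], that such a filling forces $K$ to be a braid, is too strong. We do not use that corollary.

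## 3. The classification

Let $K=K(w,b,t)$. We may take $\beta$ in a meridian disk, and $\alpha$ a straight arc of direction $(1,\theta)$ and height $w$, with $\theta$ irrational [GLV, §3]. The description of the parameters in [Wu, §3] then reads
$$t=\lfloor w\theta\rfloor,\qquad b=\#\{0<i<w:\{i\theta\}<\{w\theta\}\}=(w-1)(1-t)+2\sum_{i=1}^{w-1}\lfloor i\theta\rfloor .$$
So $(w,b,t)$ determines the interval containing $\theta$ between two consecutive fractions with denominators at most $w$. Write these fractions as $q_1/m$ and $q_2/n$ with $m\le n$, and put
$$e_1=(m,q_1),\qquad e_2=(n,q_2).$$
These vectors form a basis of $\mathbb Z^2$. The denominator $w$ occurs only for $b=0$ or $w-1$, so
$$1<m<n<w<m+n,\qquad\gcd(m,n)=1 .$$
In particular $n\nmid w$. Also, $m\mid w$ exactly when an end of the interval is $t/w$ or $(t+1)/w$. By the formula for $b$, this is the condition
$$b+1=\gcd(w,t)\quad\text{or}\quad w-b=\gcd(w,t+1).\tag{3.1}$$

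From now on $(x,y)$ denotes $xe_1+ye_2$, so that $h(x,y)=mx+ny$. The triangle $\Omega=\{x,y\ge0,\ h\le w\}$ is empty. It lifts to $\mathcal X$ with the origin at $v$ and the opposite side in $\Gamma$, and we use the resulting coordinates.

**Proposition 3.1.** *Suppose $w=gm$. Then $K$ is a $g$-strand cable of the torus knot of slope $e_1$, and every filling is non-hyperbolic:*

1. *$M_K(e_1)=(D^2\times S^1)\,\#\,V(e_1)$;*
2. *$M_K(ae_1+e_2)=\mathrm{SF}(g,|w-am-n|)$ for each integer $a$;*
3. *$M_K(\gamma)$ is toroidal if $\Delta(\gamma,e_1)\geq2$.*

*Proof.* Rotating $\alpha$ towards the direction $e_1$ shows that $K$ is the stated cable. The point $(g,0)$ is a vertex of $\Gamma$. It lies on $\Gamma_{e_1}$, and it is joined by an edge to each $(a,1)$. So Theorem 2.2 gives (1) and (2). In (3), the filling is the union of $\mathrm{SF}(m,\Delta(\gamma,e_1))$ and a cable space. ∎

To state the main theorem, put $d=n-m$ and $\nu=\lfloor n/m\rfloor$. When $w<2m$, define integers $\rho$ and $r$ by
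$$\rho\equiv m\pmod d,\quad w-n<\rho\le w-m;\qquad\quad r\equiv-d\pmod\rho,\quad 0<r<\rho .$$
This is possible because $\rho\ge2$ and $\gcd(\rho,d)=1$.

**Theorem 3.2.** *Suppose $m\nmid w$. Then $M_K(\gamma)$ is non-hyperbolic if and only if one of the following holds.*

1. *$\gamma=e_1$, $e_2$ or $e_1+e_2$, and $w\in R^+(p,p')$, where $(p,p')=(m,n)$, $(n,m)$ or $(m+n,m)$ respectively.*
2. *$\gamma=e_1+2e_2$, and $m\mid 2n-w$.*
3. *$\gamma=2e_1+e_2$, $w>(\nu+1)m$, and $(n-\nu m)\mid 2m+n-w$.*
4. *$\gamma=2e_1-e_2$, $w<2m$, and $(2m-n)\mid w-m$.*
5. *$\gamma=e_2-e_1$, and one of the following holds:*
   - *(a) $d\ge2$ and $d\mid w-n$;*
   - *(b) $\nu\ge2$, $w<(\nu+1)m$, and $((\nu+1)m-n)\mid w-\nu m$;*
   - *(c) $w<2m$, $w-n<r$, and $r\mid\rho+w-n$;*
   - *(d) $w<2m$ and $\rho\mid w-m$.*

*In (1), the filling is of the form $\mathrm{SF}(a,a')$ if $w\in R(p,p')$, and it is a solid torus exactly when $w\equiv\pm1$ or $\pm p'$ mod $p$. In (5d), it is $\mathrm{SF}(\rho+w-n,\ 1+(w-m)/\rho)$. All the other fillings in the list are irreducible and toroidal.*

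In the proof we will exchange $e_1$ and $e_2$ when convenient. So we temporarily drop the assumption $m<n$, keeping the definition $\nu=\lfloor n/m\rfloor$. Put $s=\lfloor w/m\rfloor$. Then $s\geq1$, and $s=\nu$ or $\nu+1$.

Let $L\subset\Gamma$ be the line $h=w$ which bounds the $\mu$-strip on the side of $v$. Every path from $v$ to $\Gamma$ first meets $\Gamma$ in $L$. The side of $\Omega$ on $L$ lies in the interior of an edge $[A,B]$, where $A$ has $y<0$ and $B$ has $x<0$. Up to exchanging $e_1$ and $e_2$, each vertex of $L$ has $y<0$.

**Lemma 3.3.** *Let $P=(i,-j)$ be a vertex of $L$ with $j\ge1$.*

1. *The geodesic $[v,P]$ runs along the $x$-axis to $(s,0)$, and then follows a convex path on which $y$ decreases. Its angles lie on the side of $\Omega$ and are less than $2\pi$. Each lattice point with $-j\le y\le0$ and $h<w$ lies on this geodesic or to its left.*
2. *$s+\nu j<i\le s+(\nu+1)j$.*

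*Moreover, if the height of $l=(\nu+1,-1)$ divides $w-sm$, then an $l$-path joins $(s,0)$ to a vertex of $L$.*

*Proof.* In the triangle with corners $(s,0)$, $(w/m,0)$ and $P$, take the convex hull of $P$ and the lattice points with $h<w$. Let $C$ be the part of its boundary facing $(w/m,0)$. The region between $C$ and that corner, together with $\Omega$, is an empty polygon. It lifts to $\mathcal X$, and its angles along the $x$-axis and $C$ lie in $[\pi,2\pi)$. This proves (1). Part (2) follows from $i=w/m+nj/m$.

For the last statement, note that $0<h(l)<m$. The line through $(s,0)$ in direction $l$ reaches height $w$ at a lattice point. The corresponding triangle lies in $s\le x+(\nu+1)y<s+1$, so it is empty. ∎

By Lemma 3.3, every geodesic from $v$ to a vertex of $L$ changes slope. Since also $w\geq3$, the presentation is not degenerate.

*Proof of Theorem 3.2.* Write $\gamma=(a,a')$.

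**Case 1: $\gamma=e_1$, $e_2$ or $e_1+e_2$.** Here $\Gamma_\gamma$ crosses $[A,B]$ at a nonsingular point. Theorem 2.5 with $k=w$ gives (1).

**Case 2: $a,a'\ge1$ and $\gamma\ne e_1+e_2$.** Since $h(\gamma)>w$, the edge from $v$ to $\gamma$ crosses $[A,B]$ at a point $Q$. The triangles $vQA$ and $vQB$ contain $e_1$ and $e_2$ in their interiors. By Theorem 2.5, a non-hyperbolic filling therefore requires, after a possible exchange, that the triangle $\gamma QA$ be empty.

If $a'\ge2$, the triangle with corners $v,e_1,\gamma$ contains a further lattice point. This point has positive coordinates, so its height exceeds $w$. It is interior to the triangle $v\gamma A$, hence to $\gamma QA$. Therefore $a'=1$ and $a\ge2$.

Write $A=(i,-j)$. The triangle $\gamma QA$ meets the $x$-axis in the interval from $w/m$ to $(aj+i)/(j+1)$. Emptiness and Lemma 3.3(2) give
$$aj+s+\nu j+1\le aj+i\le(s+1)(j+1).$$
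So $a\le s-\nu+1\le2$, and equality holds throughout. That is,
$$a=2,\qquad s=\nu+1,\qquad A=\gamma+(j+1)(\nu,-1).$$
Thus $w>(\nu+1)m$, and $n-\nu m$ divides $h(\gamma)-w=2m+n-w$.

Conversely, assume these two conditions. The line through $\gamma=(2,1)$ in direction $(\nu,-1)$ reaches height $w$ at a lattice point $P$. A lattice point interior to $\gamma QP$ would satisfy $h>w$, $x>2y$ and $x+\nu y\le\nu+1$. The last two inequalities force $y\le0$. But then
$$h=m(x+\nu y)+(n-\nu m)y\le(\nu+1)m<w,$$
a contradiction. So $\gamma QP$ is empty, and it contains an empty corner triangle.

We saw that the side $\gamma A$ of an empty corner triangle is not primitive. So the filling is toroidal. This gives (3) when $m<n$. When the labels have been exchanged, we have $\nu=0$, and it gives (2).

**Case 3: $aa'<0$.** We first exclude cases (1), (3c) and (3d) of Theorem 2.2. Suppose that $\Gamma_\gamma$ meets, at a point $u$, the $\mu$-tree which passes through $\Omega$ at height $w$ or $w-1$. Together with a segment in $\Omega$ from $v$ to that tree, we obtain an empty Euclidean triangle by Lemma 2.3. Its side $[v,u]$ lies outside the first quadrant, so it contains $e_1$ or $e_2$.

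At height $w$ this point is interior, which is impossible. Thus $\Gamma_\gamma$ misses $\Gamma$. The only tree adjacent to $\Gamma$ which $\Gamma_\gamma$ can meet is therefore the one at height $w-1$, and then $e_1$ or $e_2$ lies on that tree. If $u$ is a vertex, Pick's formula gives $\Delta(\gamma,\mu)=1$, as in Lemma 2.7. So (3c) fails. Also (3d) fails, because $w\geq3$.

In the remaining cases the relevant vertex $P$ of $\Gamma$ lies on $L$. After a possible exchange, write $P=(i,-j)$ with $j\ge1$.

*Subcase 3.1: condition (3b) of Theorem 2.2.* The geodesic $[v,P]$ crosses exactly one $\gamma$-strip. Its first edge $e_1$ is not of slope $\gamma$. So $\Delta(\gamma,e_1)=1$, and all the other edges have slope $\gamma$. By Lemma 3.3, we get $s=1$, $\gamma=(\nu+1,-1)$ and $h(\gamma)\mid w-m$. Conversely, these conditions and $h(\gamma)\ge2$ imply (3b), by the last part of that lemma.

If $\nu=1$ this is (4), and $h(\gamma)\ge2$ is automatic since $n<w<2m$. If $\nu=0$, the labels have been exchanged and we obtain (5a).

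It remains to consider an $l$-path $[u,P]$ as in Theorem 2.2(2) or (3a). By Lemma 2.7, we have $\Delta(l,\gamma)\ge2$ and $\Delta(\gamma,e_1)=1$, and the disk $D$ lies along the first edge of $[v,P]$ on the side of $\Omega$. So we may write
$$\gamma=(a,1),\qquad u=k\gamma,\qquad a\le-1,\quad k\ge1 .$$

The $l$-path develops onto a straight segment. This holds for $[u,P']$ by Lemma 2.3, and for $[P',P]$ by Lemma 3.3(1). If $P'\neq P$, the angle at $P'$ is a multiple of $\pi$ strictly between $0$ and $2\pi$.

Let $\Lambda$ be the line containing this segment. The geodesic $[v,P]$ lies weakly to its left, so $\Lambda$ meets the $x$-axis at some $\xi\ge s$. The direction of $\Lambda$ is $(\lambda,-1)$, where
$$\lambda=\xi/k-a=(i-\xi)/j\le\nu+1\tag{3.2}$$
by Lemma 3.3(2).

*Subcase 3.2: $k=1$.* Now $\lambda\ge s+1\ge\nu+1$. So (3.2) gives $a=-1$, $\xi=s=\nu$ and $l=(\nu+1,-1)$. Since $\Delta(l,\gamma)=\nu$, we obtain (5b). The path passes through $(s,0)$, so it is not an edge.

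Conversely, assume (5b). An edge of slope $l$ joins $(-1,1)$ to $(s,0)$, and Lemma 3.3 continues it to a vertex of $L$. We have $h(l)\ge2$ because $n<w<(\nu+1)m$. So Theorem 2.2(3a) is satisfied.

*Subcase 3.3: $k\ge2$.* The disk $D$ contains the triangle with corners $v$, $u$ and $(\xi,0)$. The point $\gamma+e_1$ is not interior to this triangle. It does not lie on $\Lambda$ either, since $\Delta(l,\gamma)\ne1$. Hence $\xi(k-1)/k<1$, so $\xi<2$ and $s=1$. By (3.2) we have $-a<\nu+1\le2$. Therefore
$$a=-1,\qquad\nu=1,\qquad m<n<w<2m,\qquad\gamma=e_2-e_1 .$$

Use coordinates $[X,Y]=Xe_1+Y\gamma$, so that $h=mX+dY$. The line $\Lambda$ passes through $[0,k]$. It crosses the segment from $e_1=[1,0]$ to $e_2=[1,1]$, but not at $e_2$. Height increases along $\Lambda$ from this crossing to $P$. Together with Lemma 3.3(1), this shows that
$$\text{every lattice point with }Y\le0\text{ and }h<w\text{ lies weakly below }\Lambda.\tag{3.3}$$

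Put $\kappa=(m-\rho)/d\ge1$, $f=[1,-\kappa]$ and $u^*=[0,\kappa+1]$. Then $h(f)=\rho$. The ray from $u^*$ in direction $f$ passes through $e_2$, at height $n<w$, and next through a lattice point at height $n+\rho>w$. So it reaches height $w$ at a point $Q$ with $1<X<2$. Since $B$ has $X\le1$ and $A$ has $X\ge2$, the point $Q$ lies in $[A,B]$. The gain in height from $u^*$ to $Q$ is
$$H=\rho+w-n,\qquad\rho<H<2\rho .$$

We will also use coordinates $\langle h,y'\rangle$ based at $u^*$, where $y'$ is the lattice distance below this ray. In them the lattice is given by $h\equiv ry'$ mod $\rho$, and $A=\langle H,g\rangle$ with $0<g<\rho$.

Assume that (5d) fails. We show that (5c) holds and that $[u,P]$ is not an edge.

Since $\rho<w-m$, the point $[2,-\kappa]$ has height less than $w$. At $X=2$ the line $\Lambda$ has $Y<2-k$, so (3.3) gives $k\le\kappa+1$. Thus $u^*$ lies weakly above $\Lambda$. So does $A$, because it lies between $Q$ and $P$.

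A lattice point interior to the triangle $u^*QA$ would lie strictly above $\Lambda$ and have $X\ge1$ and $h<w$. By (3.3) it would have $Y\geq1$, which is impossible below the ray. So the triangle is empty, and (2.1) applies to the rectangle $[0,H]\times[0,g]$.

If $g=1$, then $\rho$ divides $H+d=\rho+w-m$, which we have excluded. So $g\ge2$, and $\langle r,1\rangle$ is interior to the rectangle. It must lie on the diagonal, so $H=gr$.

If $H>\rho+r$, then $\langle H-\rho-r,\ g-1\rangle$ is an interior lattice point off the diagonal. If $H=\rho+r$, then $r\mid\rho$, so $r=1$ and $g=H>\rho$. Both are impossible. Hence $w-n<r$, and (5c) holds.

The vector $\langle r,1\rangle$ has $X$-coordinate $(r+d)/\rho$. This is at least $2$, because $r+d>w-m\geq\rho$. So the lattice point $\langle r,1\rangle$, which is interior to the segment $u^*A$, has $X\geq2$ and $h<w$, and therefore $Y<0$. By (3.3) it lies on $\Lambda$. It follows that $[u,P]=[u^*,A]$, which is not an edge.

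Conversely, suppose that (5c) or (5d) holds. The segment $u^*Q$ lifts to $\mathcal X$ through the two $\gamma$-strips which meet along the edge $[e_1,e_2]$. The lift starts on $\Gamma_\gamma$ and ends on $\Gamma$. Any empty triangle lying below the segment and having it as a side lifts along with it.

In (5d), the point $\langle H,1\rangle$ is a lattice point, and it spans an empty triangle with $u^*$ and $Q$. We obtain an edge from $\Gamma_\gamma$ to $\Gamma$, whose slope has distance $H$ from $\mu$ and distance $(H+d)/\rho$ from $\gamma$. This is the stated Seifert space.

In (5c), put $g=H/r$. Since $H<\rho+r$, the only lattice points inside $[0,H]\times[0,g]$ are multiples of $\langle r,1\rangle$. We obtain an $l$-path with $\Delta(l,\mu)=r\ge2$ and $\Delta(l,\gamma)=(r+d)/\rho\ge2$, as required in Theorem 2.2(3a).

We have also shown that, in Case 3, an edge joins $\Gamma_\gamma$ to $\Gamma$ only under (5d). So the other non-hyperbolic fillings in this case are toroidal. ∎

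We return to the convention $m<n$.

**Corollary 3.4.** *If $m\nmid w$, then at most six fillings on $T$ are non-hyperbolic. There are six if and only if $(m,n,w)=(3,4,5)$ or $(3,5,7)$.*

*Proof.* Conditions (3) and (4) of Theorem 3.2 exclude each other. So six fillings require (2), (5), and one of these two.

Assume (4). Then $0<2n-w<2m$, so (2) gives $w=2n-m=m+2d$. Now $m-d$ divides $2d$, and it exceeds $d$ because $w<2m$. So $m=3d$. Since $\gcd(m,d)=1$, we get $(3,4,5)$.

Assume (3). Then only (5a) is possible in (5), so $2\le d\le w-n<m$ and $\nu=1$. Both $w-n$ and $2m+n-w$ are multiples of $d$, so $d\mid 2m$ and $d=2$. By (2), $m$ divides $m+2-(w-n)$, so $w=m+4$. Since $w>2m$, we get $(3,5,7)$.

Both triples do give six fillings; see Table 1. ∎

**Corollary 3.5.** *Let $t\ge2$. The closure of the 1-bridge braid $K(w,b,t)$ in $S^3$ is a hyperbolic knot if and only if $b+1\ne\gcd(w,t)$ and $w-b\ne\gcd(w,t+1)$.*

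*Proof.* The exterior of the closure is $M_K(1/0)$. If (3.1) holds, apply Proposition 3.1. Otherwise, the only slope of height $\pm1$ in Theorem 3.2 is $e_2-e_1$ with $n=m+1$. If this slope is $1/0$, then $q_1=q_2=1$ and $w<2m$. This gives $w\theta<2$, so $t\le1$. ∎

## 4. Computational results

Theorem 3.2 involves only divisibility tests and the Euclidean algorithm, so it can be applied by hand. Table 1 lists the 1-bridge braids with $w\le9$ which are not cables, up to mirror image and twisting. Every slope not shown gives a hyperbolic manifold.

**Table 1.**

| $(w,b,t)$ | $(m,n)$ | solid torus | other $\mathrm{SF}(a,a')$ | toroidal |
|---|---|---|---|---|
| (5,2,1) | (3,4) | 3/1, 4/1 | 1/0, 7/2 | 2/1, 11/3 |
| (6,2,1) | (4,5) | 5/1 | 1/0, 4/1, 9/2 | 14/3 |
| (7,2,1) | (5,6) | 6/1 | 1/0, 5/1, 11/2 | 17/3 |
| (7,2,4) | (3,5) | 3/2, 5/3, 8/5 | – | 2/1, 11/7, 13/8 |
| (7,2,5) | (4,5) | 4/3 | 1/1, 5/4, 9/7 | 3/2 |
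| (8,2,1) | (6,7) | 7/1 | 1/0, 6/1, 13/2 | 20/3 |
| (8,2,3) | (5,7) | 5/2, 7/3 | 2/1 | 3/1, 12/5 |
| (8,3,2) | (3,7) | 3/1, 7/2 | 10/3 | 4/1, 17/5 |
| (8,3,6) | (5,6) | – | 1/1, 5/4, 6/5, 11/9 | – |
| (9,2,1) | (7,8) | 8/1 | 1/0, 7/1, 15/2 | 23/3 |
| (9,2,5) | (5,7) | 5/3, 7/4 | 12/7 | 2/1, 19/11 |
| (9,2,7) | (5,6) | 5/4 | 1/1, 6/5, 11/9 | 4/3 |
| (9,4,1) | (6,7) | – | 1/0, 6/1, 7/1, 13/2 | – |
| (9,4,2) | (4,7) | 4/1 | 7/2, 11/3 | 15/4 |
| (9,4,3) | (5,8) | 5/2, 8/3 | 3/1 | 2/1, 13/5 |

(1) The solid torus column agrees with [Wu, Table 1].

(2) The exteriors of $K(5,2,1)$ and $K(7,2,4)$ are the Whitehead sister link exterior and the Berge manifold. Each is known to have six exceptional slopes on a cusp [MP], in agreement with the table.

(3) Every case of Theorem 3.2 occurs. All of them except (5c) appear in the table, and (5c) holds for $(m,n,w)=(7,11,12)$.

## References

[Be] J. Berge, *The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$*, Topology Appl. 38 (1991).

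[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[Ga1] D. Gabai, *Surgery on knots in solid tori*, Topology 28 (1989).

[Ga2] D. Gabai, *1-bridge braids in solid tori*, Topology Appl. 37 (1990).

[GLV] J. Greene, S. Lewallen and F. Vafaee, *(1,1) L-space knots*, Compos. Math. 154 (2018).

[Ha] C. Hayashi, *Satellite knots in 1-genus 1-bridge positions*, Osaka J. Math. 36 (1999).

[KLS] R. Kent, C. Leininger and S. Schleimer, *Trees and mapping class groups*, J. Reine Angew. Math. 637 (2009).

[Le] S. Lee, *Exceptional Dehn fillings on hyperbolic 3-manifolds with at least two boundary components*, Topology 46 (2007).

[MP] B. Martelli and C. Petronio, *Dehn filling of the "magic" 3-manifold*, Comm. Anal. Geom. 14 (2006).

[MZ] W. Menasco and X. Zhang, *Notes on tangles, 2-handle additions and exceptional Dehn fillings*, Pacific J. Math. 198 (2001).

[Mo] K. Morimoto, *On minimum genus Heegaard splittings of some orientable closed 3-manifolds*, Tokyo J. Math. 12 (1989).

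[MS] K. Morimoto and M. Sakuma, *On unknotting tunnels for knots*, Math. Ann. 289 (1991).

[Sa1] T. Saito, *Genus one 1-bridge knots as viewed from the curve complex*, Osaka J. Math. 41 (2004).

[Sa2] T. Saito, *The dual knots of doubly primitive knots*, Osaka J. Math. 45 (2008).

[Wu] Y.-Q. Wu, *The classification of Dehn fillings on the outer torus of a 1-bridge braid exterior which produce solid tori*, Math. Ann. 330 (2004); arXiv:math/0610868.
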